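\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main results}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bx}{\mathbf x}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\ui}{\underline i}
\newcommand{\ua}{\underline a}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}
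\DeclareMathOperator{\chr}{char}

\title{Schurification of polynomial quantum wreath products by deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai and Minets constructed Schur algebras for quantum wreath products of polynomial type under a splitting, a centrality and a nondegeneracy condition. We remove the first two over algebraically closed fields of characteristic other than $2$, by deforming the trivial module of the symmetric group. In characteristic $2$ we need only a condition on two strands. We prove Schur duality on $V_n^{\otimes d}$ for all $n\ge3$, rather than $n\ge d$, and for all $n\ge2$ if the constant term of the quadratic relation is invertible. These bounds are optimal, and the remaining hypotheses cannot be dropped. We also show that the noncommutative Schur duality conjecture of Lai and Minets holds for self-injective coefficient algebras but fails in general.
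\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The $q$-Schur algebra of Dipper and James \cite{DJ} is the endomorphism algebra of a sum of permutation modules over the Hecke algebra. Lai and Minets \cite{LM} extended this construction to the quantum wreath products \cite{LNX} of \emph{polynomial type} (PQWP).

Such an algebra $\bH=B\wr\mathcal H(d)$ has base $B=F[x]$ or $F[x^{\pm1}]$, where $F$ is a finite-dimensional algebra over a field $\kk$. Its Hecke generators satisfy $H_i^2=S_iH_i+R_i$, and an element $\beta\in B\otimes B$ governs how they commute with polynomials. Write $\sigma$ for the flip of tensor factors. The main theorem of \cite{LM} gives a basis of the Schur algebra, and Schur duality on a tensor space $V_n^{\otimes d}$ for $n\ge d$, under three conditions:
\begin{enumerate}
\item[(C1)] some $\alpha\in F\otimes F$ satisfies $\alpha(\sigma(\alpha)+S)=R$;
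\item[(C2)] $\alpha$ and $\beta$ are central;
\item[(C3)] $\mathsf P=\alpha(x_1-x_2)+\beta$ is not a zero divisor.
\end{enumerate}
Condition (C2) excludes the algebras of Savage \cite{Sa} and Rosso--Savage \cite{RS} when $F$ is noncommutative. Lai and Minets conjectured that it is unnecessary \cite[Conjecture 6.12]{LM}, and did not expect that (C1) could be removed.

Several related results are known. Buciumas and Lai \cite{BL} treat a skew polynomial variant, for which they find an explicit splitting. Song and Wang \cite{SW}, Brundan and Ivanov \cite{BI}, and Davidson, Kujawa and Muth \cite{DKM} study the degenerate case; the last of these allows Frobenius superalgebras over domains of characteristic zero. For the affine Hecke algebra, duality for all $n\ge2$ was conjectured in \cite{DDF} and proved by Fu and Hu \cite{FH}, to our knowledge in characteristic zero and away from roots of unity. Minets \cite{Mi} relates quantum wreath products to Yang--Baxter equations. We have not compared that preprint with this paper in detail, and we claim no novelty for the role of the Yang--Baxter equation below. Our construction does not require a solution of it.

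\subsection{An overview}
Put $Q=\sigma(\beta)\beta-(x_1-x_2)^2R$. We use two conditions. In the second, $\kk$ is algebraically closed.
\begin{enumerate}
\item[(N1)] $Q$ is not a zero divisor in $B\otimes B$.
\item[(N2)] For each non-simple block $F'$ of $F$ there is $\gamma\in F'\otimes F'$, congruent to a scalar modulo the radical, such that on this block
\[
\gamma\sigma(\gamma)=\gamma S+R,\qquad
\dim\{b\in F'\otimes F':\gamma\sigma(b)=b\gamma\}=\tbinom{\dim F'+1}{2}.
\]
\end{enumerate}
Condition (N1) holds whenever $R$ is invertible, and it is equivalent to (C3) when (C1) holds. Given (N1), condition (N2) is automatic if $\chr\kk\ne2$, and also if (C1) has a central solution (Lemma~\ref{lem:N2}).

\begin{main}
Let $\kk$ be algebraically closed and let $\bH$ be a PQWP satisfying \textup{(N1)}. If $\chr\kk=2$, assume \textup{(N2)} as well.
\begin{enumerate}[\upshape(A)]
\item \textup{[Proposition~\ref{prop:conv}]} $\bH$ embeds into the convolution algebra $F^{\otimes d}(x_1,\dots,x_d)\rtimes\fS_d$.
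\item \textup{[Theorems~\ref{thm:schur}, \ref{thm:basis}]} There are permutation modules $M^\lambda\cong K_\lambda\bH$ with
\[
\Hom_\bH(M^\mu,M^\lambda)=K_\lambda\bH\cap\bH K_\mu .
\]
The laurel Schur algebra $\End_\bH(\bigoplus_{\lambda\vDash d}M^\lambda)$ is generated by splits, merges and coupons.
\item \textup{[Theorem~\ref{thm:duality}]} Schur duality holds between $\bH$ and the wreath Schur algebra $\bS_{n,d}$ on $V_n^{\otimes d}\cong\bigoplus_{\lambda\in\Lambda_{n,d}}M^\lambda$ for all $n\ge3$. If $R$ is invertible, it holds for all $n\ge2$.
\item \textup{[Theorem~\ref{thm:basis}]} For every $n$, the algebra $\bS_{n,d}$ has a basis $\{\theta_{A,P}\}$, where $A\in\Theta_{n,d}$ and $P$ runs over a basis of partially symmetric elements of $B^{\otimes d}$. It is free of rank $(n^2\dim F)^d$ over the symmetric (Laurent) polynomials.
\end{enumerate}
\end{main}

In \cite{LM}, the generator $H_i$ acts on the trivial module through an element placed in the tensor factors $i$ and $i+1$. For noncommutative $F$ this can violate the braid relation. We allow the element to involve all the factors, and build it order by order along the radical. The obstructions lie in the cohomology of Young subgroups in degrees $1$ and $2$. The method is modelled on Drinfeld's cohomological arguments \cite{Dr}; low-degree vanishing plays a related role in \cite{HN}. For (C), we show that the tensor space is a generator away from codimension two, using intertwiners as in \cite{Lu}. Compare the description of Hecke algebras by conditions along divisors in \cite{GKV}.

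The results are sharp in the following sense (Section~\ref{ssec:sharp}). If either (N1) or (N2) is dropped, the tensor space may admit no action preserving its weight spaces. The bounds $3$ and $2$ in (C) cannot be lowered, and without (N1) one may need $n\ge d$.

Two things are left open. In general we obtain the coupons in (D) by a finite approximation process, not by a closed formula. We also do not decide whether permutation modules exist in characteristic $2$ when (C1) holds but (N2) fails.

\subsection{Applications}
The main results apply to the Rosso--Savage algebra of any symmetric algebra $F$ in characteristic other than $2$. They apply to Savage's algebras, including the affine zigzag algebras \cite{KM}, in every characteristic. Part (C) gives affine quantum Schur duality for $n\ge2$ over any field, roots of unity included. Finally, Theorem~\ref{thm:conj} settles \cite[Conjecture 6.12]{LM}.

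\subsection{Organization}
Section~\ref{sec:pre} collects prerequisites. Section~\ref{sec:perm} attaches Schur algebras to a system of trivial modules, and Section~\ref{sec:duality} proves Schur duality for them; both work over any field. Section~\ref{sec:def} constructs such systems by deformation. Section~\ref{sec:basis} completes the proof of the main results. Examples and counterexamples are in Section~\ref{sec:ex}.

\section{Prerequisites}\label{sec:pre}

\subsection{Quantum wreath products of polynomial type}
All modules are right modules. We write $\kk[\bx]$ for the ring of polynomials, or Laurent polynomials, such that $B^{\otimes d}=F^{\otimes d}\otimes\kk[\bx]$. For $Y\in B\otimes B$, let $Y_{ab}$ be $Y$ placed in the factors $a,b$, and put $Y_i=Y_{i,i+1}$. The group $\fS_d$ permutes the factors, with $s_i$ acting by $\sigma_i$. Set
\[
u=x_1-x_2,\qquad \partial_i(fp)=f\,\frac{p-\sigma_i(p)}{x_i-x_{i+1}}\quad(f\in F^{\otimes d},\ p\in\kk[\bx]).
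\]

Let $W(F)$ be the space of $\Delta\in F\otimes F$ with $f\Delta=\Delta\sigma(f)$ for all $f\in F\otimes F$. Fix a central symmetric $R\in F\otimes F$ and
\[
\beta=\sum_{0\le i,j\le1}\Delta^{ij}x_1^ix_2^j,\qquad \Delta^{ij}\in W(F)^{\fS_2},\qquad \Delta^{00}_1\Delta^{11}_2=\Delta^{01}_1\Delta^{10}_2 .
\]
Put $S=\Delta^{10}-\Delta^{01}$, so that $\beta-\sigma(\beta)=Su$. The PQWP $\bH=\bH_d$ is generated by $B^{\otimes d}$ and $H_1,\dots,H_{d-1}$, subject to the braid relations and
\begin{equation}\label{eq:rel}
H_i^2=S_iH_i+R_i,\qquad bH_i=H_i\sigma_i(b)+\partial_i(b)\beta_i\quad(b\in B^{\otimes d}).
\end{equation}
The last relation is the wreath relation of \cite{LM}, solved for $bH_i$. We use the PBW theorem \cite[Proposition 3.10]{LM}: \emph{the elements $H_w$, $w\in\fS_d$, form a basis of $\bH$ both as a left and as a right $B^{\otimes d}$-module.}

Let $\bF_d$ be the subalgebra generated by $F^{\otimes d}$ and the $H_i$. Let $\bF_\lambda\subseteq\bH_\lambda$ be the parabolic subalgebras attached to a composition $\lambda$. By the PBW theorem, $\bH$ is free on both sides over each of them. It is also free of finite rank over the central subring $Z=\kk[\bx]^{\fS_d}$.

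Elements of $W(F)^{\fS_2}$ commute with each other, and a product of two of them is central. Hence $Q$ is central and symmetric. From \eqref{eq:rel} we get $H_1u=-uH_1+2\beta$ and $H_1\beta=\sigma(\beta)H_1+S\beta$. It follows that the elements
\begin{equation}\label{eq:phi}
\phi_i=u_iH_i-\beta_i=-H_iu_i+\beta_i\qquad\text{satisfy}\qquad \phi_ib=\sigma_i(b)\phi_i,\quad\phi_i^2=Q_i .
\end{equation}
If (C1) holds, then $\beta\sigma(\alpha)=\alpha\beta$ gives $Q=\mathsf P\sigma(\mathsf P)$, so (C3) is equivalent to (N1). Let $\det Q$ be the determinant of $Q$ acting on $B\otimes B$ over the (Laurent) polynomials in $x_1,x_2$. It is a symmetric polynomial, and (N1) says that it is nonzero.

\subsection{Blocks}
In this subsection $\kk$ is algebraically closed, and $F=\prod_cF_c$ is the block decomposition.

\begin{lem}\label{lem:blocks}
We have $W(F)=\bigoplus_cW(F_c)$. If $F_c=\Mat_\ell(\kk)$, then $W(F_c)$ is spanned by the flip $\tau=\sum_{a,b} E_{ab}\otimes E_{ba}$. If $F_c$ is not simple, then $W(F_c)$ lies in the radical of $F_c\otimes F_c$.
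\end{lem}
\begin{proof}
For the first claim, take $f$ to be a tensor product of two block idempotents. For the second, note that $\tau\Delta$ is central.

Now let $F$ be a block with radical $J$, and suppose that $\Delta\in W(F)$ is not in $J\otimes F+F\otimes J$. Write $\Delta\equiv\sum f_i\otimes f_i'$ modulo $F\otimes J$, with the $f_i'$ independent modulo $J$. For $a\in J$, both $(a\otimes1)\Delta=\Delta(1\otimes a)$ and $\Delta(a\otimes1)=(1\otimes a)\Delta$ lie in $F\otimes J$. So every $f_i$ lies in the ideal $I=\{f:Jf=fJ=0\}$, and $I\not\subseteq J$. Lift the unit of $(I+J)/J$ to an idempotent $e\in I$. Then $eF(1-e)\subseteq eJ=0$ and $(1-e)Fe\subseteq Je=0$. Thus $e$ is central, so $e=1$ and $J=0$.
\end{proof}

\begin{lem}\label{lem:Q}
Under \textup{(N1)}, $R$ is invertible on each non-simple block. If $R$ is invertible, then \textup{(N1)} holds and $\det Q$ has no nonconstant factor depending on only one variable.
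\end{lem}
\begin{proof}
The centre of $F_c\otimes F_{c'}$ is local, so on this component $R$ is a scalar $r$ plus a nilpotent. By Lemma~\ref{lem:blocks}, there $Q$ is $-ru^2$ plus a nilpotent, unless $c=c'$ and $F_c$ is simple.

In the remaining case $\beta=\beta^0\tau$ for a scalar polynomial $\beta^0$. The condition on the $\Delta^{ij}$ says that $\beta^0=l(x_1)l'(x_2)$. Hence $Q=p(x_1)p(x_2)-ru^2$ with $p=ll'$. If $Q(a,x_2)$ vanishes identically, then setting $x_2=a$ gives $p(a)=0$, and so $r=0$. All the claims follow.
\end{proof}

\subsection{Double cosets}
Let $\Lambda_{n,d}$ be the set of weak compositions of $d$ with $n$ parts. Let $\Theta_{n,d}$ be the set of $n\times n$ matrices over $\mathbb Z_{\ge0}$ with total sum $d$. We write ${}^\lambda\fS$ and ${}^\delta\fS_\mu$ for the shortest representatives of $\fS_\lambda\backslash\fS_d$ and $\fS_\delta\backslash\fS_\mu$.

Matrices $A$ with row sums $\lambda$ and column sums $\mu$ correspond to shortest representatives $g$ of $\fS_\lambda\backslash\fS_d/\fS_\mu$. Let $\nu=\nu(A)$ and $\delta=\delta(A)$ be the row and column readings of $A$. Then $g$ carries the parts of $\delta$ to those of $\nu$, preserving the order inside each part. Moreover ${}^\lambda\fS=\bigsqcup_g g\,{}^\delta\fS_\mu$, with lengths adding; see \cite[Lemma 2.1]{LM}.

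In particular $H_gH_i=H_{g(i)}H_g$ for $s_i\in\fS_\delta$, and $H_gf=g(f)H_g$ for $f\in F^{\otimes d}$. So for any $\bF_\lambda$-module $U$ we have the Mackey formula
\begin{equation}\label{eq:mackey}
U\otimes_{\bF_\lambda}\bF_d=\bigoplus_{y\in{}^\lambda\fS}UH_y=\bigoplus_g UH_g\otimes_{\bF_\delta}\bF_\mu
\end{equation}
as $\bF_\mu$-modules. Here $UH_g$ is $U|_{\bF_\nu}$ with the tensor factors of $\bF_\nu$ reordered.

\section{Laurel and wreath Schur algebras}\label{sec:perm}

\subsection{Systems of trivial modules}
\begin{defn}
A \emph{system} is a family of $\bF_m$-modules $X_m$, $1\le m\le d$, each free of rank one over $F^{\otimes m}$, such that $X_{a+b}|_{\bF_{(a,b)}}\cong X_a\boxtimes X_b$ for all $a,b$.
\end{defn}

Fix a system and free generators of the $X_m$. Put $X_\lambda=X_{\lambda_1}\boxtimes X_{\lambda_2}\boxtimes\cdots$, with generator $v_\lambda$. Thus $v_\lambda H_i=v_\lambda\eta_i$ for $s_i\in\fS_\lambda$, with some $\eta_i\in F^{\otimes d}$. Define
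\[
Y_\lambda=X_\lambda\otimes_{\bF_\lambda}\bH_\lambda=v_\lambda B^{\otimes d},\qquad
M^\lambda=X_\lambda\otimes_{\bF_\lambda}\bH=\bigoplus_{y\in{}^\lambda\fS}Y_\lambda H_y .
\]

By triangularity, the elements $v_\lambda H_y$ form a $B^{\otimes d}$-basis of $M^\lambda$. Write $v_{\ui}=v_\lambda H_y$ for $\ui=(1^{\lambda_1},\dots,n^{\lambda_n})\cdot y$. This identifies $T_n=\bigoplus_{\lambda\in\Lambda_{n,d}}M^\lambda$ with $V_n^{\otimes d}$, where $V_n=B^n$. The action is determined by \eqref{eq:rel} and a formula of Kashiwara--Miwa--Stern type \cite{KMS}:
\begin{equation}\label{eq:KMS}
v_{\ui}H_k=\begin{cases}
v_{\ui\cdot s_k}&\text{if }i_k<i_{k+1},\\
v_{\ui}\,y^{-1}(\eta_{y(k)})&\text{if }i_k=i_{k+1},\\
v_{\ui\cdot s_k}R_k+v_{\ui}S_k&\text{if }i_k>i_{k+1}.
\end{cases}
\end{equation}

Following \cite{LM}, we call $\bS_{n,d}=\End_\bH(T_n)$ the \emph{wreath} Schur algebra. We call $\overline\bS_d=\End_\bH(\bigoplus_{\lambda\vDash d}M^\lambda)$, with the sum over compositions with positive parts, the \emph{laurel} Schur algebra. For $n\ge d$ the two modules have the same summands $M^\lambda$ up to multiplicity, so the two algebras are Morita equivalent.

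\begin{expl}\label{ex:local}
For $m=2$, the element $\gamma=\eta_1$ defines a module exactly when
\begin{equation}\label{eq:quad}
\gamma\sigma(\gamma)=\gamma S+R .
\end{equation}
The substitution $\gamma=\sigma(\alpha)+S$ turns this into (C1), and then $(H_1+\alpha)H_1=(H_1+\alpha)\gamma$. For $d\ge3$, the choice $\eta_i=\gamma_i$ defines a system exactly when
\begin{equation}\label{eq:YB}
\gamma_{12}\gamma_{13}\gamma_{23}=\gamma_{23}\gamma_{13}\gamma_{12}.
\end{equation}
We call such a system \emph{local}.

A central $\alpha$ always gives a local system. To see this, put
\begin{equation}\label{eq:KLM}
K_\lambda^\alpha=\sum_{w\in\fS_\lambda}c_wH_w,\qquad c_w=\prod\alpha_{ab},
\end{equation}
where the product is over the pairs $a<b$ in the same part of $\lambda$ with $w^{-1}(a)<w^{-1}(b)$. These are the elements of \cite[Proposition 5.3 and Example 6.1]{LM}. If $ws_i>w$, then $c_w=c_{ws_i}w(\alpha_i)$. Hence $K^\alpha_\lambda\in\bF_\lambda(H_i+\alpha_i)$, and $K^\alpha_\lambda H_i=K^\alpha_\lambda\gamma_i$. So the modules $K^\alpha_{(m)}F^{\otimes m}$ form a local system. Under (C1)--(C3) we recover the modules of \cite{LM}.
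\end{expl}

\subsection{Splits, merges and coupons}
Let $\delta$ refine $\mu$, and let $y_\circ$ be the longest element of ${}^\delta\fS_\mu$. Reverse the order of the parts of $\delta$ inside each part of $\mu$ to obtain $\delta'$. For an $\bF_\delta$-module $U$, write $\Ind U=U\otimes_{\bF_\delta}\bF_\mu=\bigoplus_y UH_y$, and let $\pi\colon\Ind U\to UH_{y_\circ}$ be the projection.

\begin{lem}\label{lem:frob}
The map $\pi$ is $\bF_{\delta'}$-linear and induces an isomorphism $\Ind U\cong\Hom_{\bF_{\delta'}}(\bF_\mu,UH_{y_\circ})$. Hence, for any $\bF_\mu$-module $X$, composition with $\pi$ is a bijection
\[
\Hom_{\bF_\mu}(X,\Ind U)\to\Hom_{\bF_{\delta'}}(X,UH_{y_\circ}).
\]
\end{lem}
\begin{proof}
The set $\fS_\delta y_\circ=y_\circ\fS_{\delta'}$ is a double coset, so $\pi$ is $\bF_{\delta'}$-linear by the Mackey formula. The elements $\hat y=y^{-1}y_\circ$, $y\in{}^\delta\fS_\mu$, are the shortest representatives of $\fS_\mu/\fS_{\delta'}$, and $\ell(\hat y)=\ell(y_\circ)-\ell(y)$. The $H_{\hat y}$ are therefore a basis of $\bF_\mu$ over $\bF_{\delta'}$.

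For $\xi\in U$ we have $\pi(\xi H_yH_{\hat y})=\xi H_{y_\circ}$. If $y'\ne y$ and $\ell(y')\le\ell(y)$, then $H_{y'}H_{\hat y}$ involves only elements $H_w$ with $\ell(w)\le\ell(y_\circ)$ and $w\ne y_\circ$. So $\pi(\xi H_{y'}H_{\hat y})=0$. Thus the induced map is unitriangular.
\end{proof}

We use four kinds of $\bH$-linear maps.
\begin{itemize}
\item A \emph{merge} $\mathrm{mg}\colon M^\nu\to M^\lambda$, for $\nu$ refining $\lambda$, is induced by an isomorphism $X_\nu\to X_\lambda|_{\bF_\nu}$.
\item A \emph{split} $\mathrm{sp}\colon M^\mu\to M^\delta$ is induced by a map $X_\mu\to\Ind X_\delta$ whose composite with $\pi$ is bijective. Splits exist by Lemma~\ref{lem:frob}, because $X_\mu|_{\bF_{\delta'}}\cong X_{\delta'}\cong X_\delta H_{y_\circ}$.
\item A \emph{coupon} $M^\nu\to M^\nu$ is induced by an element of $C_\nu=\End_{\bH_\nu}(Y_\nu)=\Hom_{\bF_\nu}(X_\nu,Y_\nu)$.
\item For $A$ as above, the \emph{crossing} $\mathrm{cr}_g\colon M^\delta\to M^\nu$ sends $v_\delta$ to $v_\nu H_g$.
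\end{itemize}
Writing a coupon as $v_\nu\mapsto v_\nu z$, we have $C_\nu=\bigotimes_jC_{\nu_j}$, where
\begin{equation}\label{eq:coupon}
C_m=\{z\in B^{\otimes m}:\eta_i\sigma_i(z)+\partial_i(z)\beta_i=z\eta_i\text{ for all }i\}.
\end{equation}
Fix one merge and one split for each refinement, with the identity for a trivial refinement. For $z\in C_{\nu(A)}$ put
\[
\theta_{A}(z)=\mathrm{mg}\circ z\circ\mathrm{cr}_g\circ\mathrm{sp}\colon M^\mu\to M^\lambda .
\]

\begin{thm}\label{thm:schur}
The following hold for any system.
\begin{enumerate}[\upshape(a)]
\item The maps $\theta_A$ give a $Z$-linear bijection $\bigoplus_AC_{\nu(A)}\to\Hom_\bH(M^\mu,M^\lambda)$. The sum is over all $A$ with row sums $\lambda$ and column sums $\mu$.
\item There is a unique $K_\lambda\in\bF_\lambda$ with coefficient $1$ at the longest element of $\fS_\lambda$ such that $K_\lambda H_i=K_\lambda\eta_i$ for all $s_i\in\fS_\lambda$. We have $M^\lambda\cong K_\lambda\bH$, and evaluation at $K_\mu$ identifies $\Hom_\bH(M^\mu,M^\lambda)$ with $K_\lambda\bH\cap\bH K_\mu$.
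\item The algebra $\overline\bS_d$ is generated by splits, merges and coupons.
\end{enumerate}
\end{thm}
\begin{proof}
(a) By Lemma~\ref{lem:frob}, for any $U$ the map $f\mapsto\Ind(f)\circ\mathrm{sp}$ is a bijection from $\Hom_{\bF_\delta}(X_\delta,U)$ to $\Hom_{\bF_\mu}(X_\mu,\Ind U)$. Apply \eqref{eq:mackey} to $M^\lambda=Y_\lambda\otimes_{\bF_\lambda}\bF_d$. This gives
\[
\Hom_\bH(M^\mu,M^\lambda)=\Hom_{\bF_\mu}(X_\mu,M^\lambda)\cong\bigoplus_A\Hom_{\bF_\delta}(X_\delta,Y_\lambda H_g)\cong\bigoplus_A\Hom_{\bF_\nu}(X_\nu,Y_\lambda).
\]
The merge identifies $Y_\nu$ with $Y_\lambda|_{\bH_\nu}$, so the last summand is $C_\nu$. Under these identifications $z$ corresponds to $\theta_A(z)$.

(b) Apply Lemma~\ref{lem:frob} with $\delta=(1^d)$ and $U=F^{\otimes d}$. It shows that a solution $h\in\bF_\mu$ of the equations $hH_i=h\eta_i$ is determined by its top coefficient, which is arbitrary. So the solutions form $F^{\otimes d}K_\mu$. Since $\bH$ is free over $\bF_\mu$, we get $\Hom_\bH(M^\mu,\bH)=\bH K_\mu$. The map $v_\lambda\mapsto K_\lambda$ is injective on $Y_\lambda$ by its top coefficient, and hence on $M^\lambda$. The claim follows.

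(c) By (a), it suffices to generate the crossings. Each is a product of crossings of two adjacent parts, with lengths adding. Induction from a parabolic subalgebra preserves all four kinds of maps, so we may treat the crossing $M^{(a,b)}\to M^{(b,a)}$. We induct on $a+b$.

Expand the composite $\mathrm{sp}\circ\mathrm{mg}\colon M^{(a,b)}\to M^{(a+b)}\to M^{(b,a)}$ by (a). The matrices that occur are $\left(\begin{smallmatrix}i&b-i\\a-i&i\end{smallmatrix}\right)$. The term with $i=0$ is $z\circ\mathrm{cr}$, and the coupon $z$ is invertible by the definition of a split. The terms with $i>0$ involve only the crossing of parts $a-i$ and $b-i$, which is generated by induction.
\end{proof}

\section{Schur duality}\label{sec:duality}

\begin{thm}\label{thm:duality}
For any system over any field, the map $\bH\to\End_{\bS_{n,d}}(T_n)^{\mathrm{op}}$ is an isomorphism in each of the following cases:
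\begin{enumerate}[\upshape(a)]
\item $n\ge d$;
\item $n\ge3$ and \textup{(N1)} holds;
\item $n\ge2$ and $R$ is invertible.
\end{enumerate}
Under \textup{(N1)}, it is injective for every $n\ge1$.
\end{thm}

Let $I\subseteq\bH$ be the two-sided ideal generated by the $K_\lambda$, $\lambda\in\Lambda_{n,d}$. Put $\mathfrak a=I\cap Z$.

\begin{lem}\label{lem:height}
In cases \textup{(a)--(c)}, no prime of $Z$ of height at most one contains $\mathfrak a$. Under \textup{(N1)}, we have $\mathfrak a\ne0$ for every $n\ge1$.
\end{lem}
\begin{proof}
In case (a), $K_{(1^d)}=1$ lies in $I$. Otherwise (N1) holds, by Lemma~\ref{lem:Q} over $\overline\kk$ in case (c). So $D=u\det Q$ is nonzero.

Suppose that a prime $\mathfrak p$ of height at most one contains $\mathfrak a$. Let $\mathbb K$ be an algebraic closure of its residue field. The finite $Z$-module $\bH/I$ has annihilator $\mathfrak a$, so $L=(\bH/I)\otimes_Z\mathbb K$ is nonzero. It is finite-dimensional and killed by every $K_\lambda$ with $\lambda\in\Lambda_{n,d}$. Decompose $L=\bigoplus L_{\ua}$ into generalized eigenspaces of $x_1,\dots,x_d$. These are stable under $B^{\otimes d}$.

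Call a pair $\{i,j\}$ \emph{bad} for $\ua$ if $D(a_i,a_j)=0$. Suppose that $\{i,i+1\}$ is not bad. By Cayley--Hamilton, $Q_i$ is invertible on $L_{\ua}$ and on $L_{\ua\cdot s_i}$. By \eqref{eq:phi}, $\phi_i$ is then a bijection $L_{\ua}\to L_{\ua\cdot s_i}$. Also $H_i=u_i^{-1}(\phi_i+\beta_i)$ maps $L_{\ua}$ into $L_{\ua}\oplus L_{\ua\cdot s_i}$, and its second component is bijective.

Now suppose that no bad pair lies inside a part of $\lambda$. The weights $\ua\cdot w$, $w\in\fS_\lambda$, are then distinct. Let $w_\circ$ be the longest element of $\fS_\lambda$. The component of $K_\lambda$ from $L_{\ua}$ to $L_{\ua\cdot w_\circ}$ comes only from $H_{w_\circ}$, and it is bijective. We conclude:
\begin{equation}\label{eq:bad}
\text{if }L_{\ua}\ne0\text{ and }\lambda\in\Lambda_{n,d},\text{ then some part of }\lambda\text{ contains a bad pair for }\ua .
\end{equation}

Fix $\ua$ with $L_{\ua}\ne0$. The kernel of evaluation $\kk[\bx]\to\mathbb K$ at $\ua$ lies over $\mathfrak p$, so it has height at most one. By \eqref{eq:bad} with $\lambda=(d)$, there is a bad pair. So the kernel is nonzero and $\mathfrak p\ne0$, which proves the last assertion.

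The kernel is therefore generated by an irreducible polynomial $\varpi$, and $\varpi$ divides $D(x_i,x_j)$ for every bad pair $\{i,j\}$. Hence if $x_j$ occurs in $\varpi$, then $j$ belongs to every bad pair. In case (b), this contradicts \eqref{eq:bad} for $\lambda=(j-1,1,d-j)$.

In case (c), $\varpi$ involves two variables by Lemma~\ref{lem:Q}. So there is exactly one bad pair $\{i,j\}$, say with $i<j$. Applying $\phi_{i-1},\dots,\phi_1$ in turn moves $a_i$ to the first position. This gives a weight of $L$ whose only bad pair contains $1$, contradicting \eqref{eq:bad} for $\lambda=(1,d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
By Theorem~\ref{thm:schur}(b), each $z\in\mathfrak a$ can be written as $z=\sum_jf_j(t_j)$ with $f_j\in\Hom_\bH(T_n,\bH)$ and $t_j\in T_n$. If $T_nh=0$, then $zh=\sum_j f_j(t_jh)=0$. So the action is faithful as soon as $\mathfrak a\ne0$.

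Let $\psi$ commute with $\bS_{n,d}$. It is $Z$-linear, since $Z$ acts through $\bS_{n,d}$. For $t\in T_n$, the map $t'\mapsto tf_j(t')$ lies in $\bS_{n,d}$. Therefore
\[
\psi(t)z=\sum_j\psi(tf_j(t_j))=t\,h_z,\qquad h_z=\sum_jf_j(\psi(t_j))\in\bH .
\]
Fix a nonzero $z\in\mathfrak a$. Faithfulness gives $z'h_z=zh_{z'}$ for all $z'\in\mathfrak a$. The ring $Z$ is factorial, $\bH$ is free over it, and by Lemma~\ref{lem:height} no prime element divides all $z'\in\mathfrak a$. Hence $h_z=zh$ for some $h\in\bH$. As $T_n$ is torsion-free over $Z$, the map $\psi$ is the action of $h$.
\end{proof}

\section{Deforming the trivial module}\label{sec:def}

In this section $\kk$ is algebraically closed, $F$ is a non-simple block with radical $J$, and (N1) holds. Let $\cJ$ denote the radical of $E=F^{\otimes m}$, for whichever $m$ is under discussion. By Lemmas~\ref{lem:blocks} and~\ref{lem:Q}, the coefficients of $\beta$ lie in $\cJ$, and $R$ is a nonzero scalar modulo $\cJ$.

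\begin{lem}\label{lem:N2}
Condition \textup{(N2)} holds if $\chr\kk\ne2$, or if \textup{(C1)} has a central solution.
\end{lem}
\begin{proof}
In the first case, the central symmetric element $R+S^2/4$ is a nonzero scalar plus a nilpotent. It has a square root $\gamma'$ which is a polynomial in it, and $\gamma=\gamma'+S/2$ solves \eqref{eq:quad}. In the second case, take $\gamma'=\sigma(\alpha)$ and $\gamma=\gamma'+S$.

In both cases $\gamma'$ is central and is a nonzero scalar modulo $\cJ$. Since $S\sigma(b)=bS$, we get $\gamma\sigma(b)-b\gamma=\gamma'(\sigma(b)-b)$. So the solutions $b$ are exactly the symmetric tensors.
\end{proof}

From now on fix $\gamma$ as in (N2). After rescaling the $H_i$, we may assume $\gamma\equiv R\equiv1$ modulo $\cJ$. Then $\bF_\lambda/\cJ\bF_\lambda=(E/\cJ)\rtimes\fS_\lambda$.

Choose a basis of $F$ adapted to the powers of $J$. The resulting \emph{basis tensors} are adapted to the powers of $\cJ$. Thus $N_j=\cJ^j/\cJ^{j+1}$ and $N_j[\bx]=N_j\otimes\kk[\bx]$ are permutation modules for the right action $\xi\cdot w=w^{-1}(\xi)$. Their point stabilizers are conjugate to Young subgroups.

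\subsection{Obstructions}
\begin{lem}\label{lem:coh}
Let $N$ be $N_j$ or $N_j[\bx]$.
\begin{enumerate}[\upshape(a)]
\item A class in $H^1(\fS_\lambda,N)$ vanishes if it vanishes on every $\langle s_i\rangle\subseteq\fS_\lambda$.
\item A class in $H^2(\fS_\lambda,N)$ vanishes if it vanishes on every $\langle s_i,s_k\rangle\subseteq\fS_\lambda$ with $i=k$ or $|i-k|\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
On each orbit, the Shapiro isomorphism is restriction to a Young subgroup $G$, followed by taking one coefficient. So we may replace $(\fS_\lambda,N)$ by $(G,\kk)$. Then (a) is clear.

For (b), consider the corresponding central extension of $G$ by $(\kk,+)$. By hypothesis, the $s_i$ have lifts $\tilde s_i$ of order two, and distant lifts commute. The central element $z=(\tilde s_i\tilde s_{i+1})^3$ is inverted by conjugation by $\tilde s_i$, so $z^2=1$. Replacing $\tilde s_{i+1}$ by $z\tilde s_{i+1}$ makes it trivial. Doing this for increasing $i$ splits the extension.
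\end{proof}

An $\bF_\lambda$-module of \emph{level $j\geq1$} is a module $X=vE$, isomorphic to $E/\cJ^j$ over $E$, such that $vH_w=v\eta_w$ with $\eta_w\equiv1$ modulo $\cJ$. For large $j$ it is free of rank one.

\begin{lem}\label{lem:obs}
Let $X$ have level $j$. There is a class $o(X)\in H^2(\fS_\lambda,N_j)$, compatible with restriction to Young subgroups, which vanishes exactly when $X$ lifts to level $j+1$. If $(\eta_w)$ defines a lift and $c\colon\fS_\lambda\to N_j$ is a $1$-cocycle, then $(\eta_w+c(w))$ also defines a lift.
\end{lem}
\begin{proof}
Lift the $\eta_w$ arbitrarily to $E/\cJ^{j+1}$, keeping the identity element's coefficient equal to $1$. On $v(E/\cJ^{j+1})$ define a product with elements of $\bF_\lambda$ by
\[
(vf)\cdot(H_wf')=v\eta_w\,w^{-1}(f)f'\qquad(f,f'\in E).
\]
The defect $\omega(\xi,h,h')=(\xi\cdot h)\cdot h'-\xi\cdot(hh')$ lies in $vN_j$. It is $E$-balanced and right $E$-linear, so it depends only on its arguments modulo $\cJ$. It is determined by the elements $\omega(w,w')=\omega(v,H_w,H_{w'})$.

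Expanding $((v\cdot H_w)\cdot H_{w'})\cdot H_{w''}$ in two ways gives
\[
\omega(w,w')\cdot w''+\omega(ww',w'')=\omega(w',w'')+\omega(w,w'w'').
\]
Replacing $\eta_w$ by $\eta_w+c(w)$ adds $c(w)\cdot w'+c(w')-c(ww')$ to $\omega(w,w')$. So $o(X)=[\omega]$ has the stated properties.
\end{proof}

\subsection{Lifting homomorphisms}
Call $X$ \emph{good} if for every $s_i\in\fS_\lambda$ there is $y\equiv v$ modulo $v\cJ$ with $yH_i=y\gamma_i$. Over $\langle E,H_i\rangle$, a good module is thus isomorphic to the \emph{standard} module, in which $\eta_i=\gamma_i$.

\begin{lem}\label{lem:lift}
Let $X,X'$ be good $\bF_\lambda$-modules of the same level. Let $Y=X'$; if $X'$ is free over $E$, we also allow $Y=X'\otimes_{\bF_\lambda}\bH_\lambda$. Then every homomorphism $X\to Y/Y\cJ^l$ lifts to $Y$. In particular $X\cong X'$, by a map which is the identity modulo $\cJ$.
\end{lem}
\begin{proof}
By \eqref{eq:rel}, each nonzero layer $Y\cJ^h/Y\cJ^{h+1}$ is $N_h$ or $N_h[\bx]$, with $H_i$ acting by $\sigma_i$.

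\emph{The case $\fS_\lambda=\langle s_i\rangle$.} We may take $X$ and $X'$ standard. Homomorphisms are then given by \emph{eigenvectors} $y$, meaning $yH_i=y\gamma_i$. We claim that every $\sigma_i$-invariant element of a layer is the leading term of an eigenvector.

The leading term of a solution $b\in F\otimes F$ of $\gamma\sigma(b)=b\gamma$ is symmetric. By the dimension condition in (N2), every homogeneous symmetric tensor occurs in this way. This proves the claim for $N_h$. The invariants of $N_h[\bx]$ are spanned by invariants of $N_h$ times $s_i$-fixed monomials, together with the elements $b+\sigma_i(b)$. The former lift as before. The latter are the leading terms of the eigenvectors $vb(H_i+\alpha_i)$, where $\alpha=\sigma(\gamma)-S$.

Now let $y$ be an eigenvector modulo $Y\cJ^l$. As long as $y\notin Y\cJ^l$, its leading term is invariant, and we can subtract an eigenvector with the same leading term. So $y$ is congruent to an eigenvector modulo $Y\cJ^l$.

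\emph{The general case.} It suffices to lift one step. Let $y\in Y$ represent the image of $v$, and put
\[
c(w)=yH_w-y\eta_w\in Y\cJ^l/Y\cJ^{l+1}.
\]
Computing $yH_wH_{w'}$ in two ways gives $c(ww')=c(w)\cdot w'+c(w')$. Adding an element $\xi$ of this layer to $y$ adds $\xi\cdot w-\xi$ to $c(w)$. So the map lifts modulo $Y\cJ^{l+1}$ exactly when $[c]=0$. By the first case, $[c]$ vanishes on every $\langle s_i\rangle$. Hence $[c]=0$ by Lemma~\ref{lem:coh}(a).

Finally, a lift of the identity modulo $\cJ$ is surjective by Nakayama's lemma, and hence bijective.
\end{proof}

\subsection{Existence}
\begin{thm}\label{thm:deform}
There is a system of good modules $X_m$. For the radical filtrations, it satisfies
\[
\gr C_m=((\gr B)^{\otimes m})^{\fS_m},\qquad\gr(C_m\cap F^{\otimes m})=((\gr F)^{\otimes m})^{\fS_m}.
\]
\end{thm}
Here $B$ is filtered by the powers of $JB$. Note that (N2) is the case $m=2$ of the second equality, so all obstructions are already visible on two strands.

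\begin{proof}
We construct a good $\bF_m$-module of each level. At level $1$, take $E/\cJ$ with the permutation action. Let $X$ be good of level $j$.

\emph{Step 1: a lift exists.} Let $i=k$ or $|i-k|\ge2$. The choice $\eta_i=\gamma_i$, $\eta_k=\gamma_k$ defines a good module over $\langle E,H_i,H_k\rangle$ at every level. By Lemma~\ref{lem:lift}, the restriction of $X$ is isomorphic to this module at level $j$, so it lifts. Lemmas~\ref{lem:coh}(b) and~\ref{lem:obs} now give $o(X)=0$. Let $X'$ be a lift of $X$.

\emph{Step 2: the failure of $X'$ to be good.} For each $i$, choose $y_i\in X'$ congruent to $v$ modulo $v\cJ$ such that
\[
y_iH_i-y_i\gamma_i=vc_i,\qquad c_i\in N_j .
\]
The quadratic relation and \eqref{eq:quad} give $c_i+\sigma_i(c_i)=0$. Let $n_i$ be the part of $c_i$ supported on basis tensors fixed by $s_i$. Then $2n_i=0$.

The element $n_i$ does not depend on $y_i$. Indeed, any other choice is $y_ib$, with $b\equiv1$ modulo $\cJ$ and $\gamma_i\sigma_i(b)\equiv b\gamma_i$ modulo $\cJ^j$. By Lemma~\ref{lem:lift}, $b$ is an exact solution plus some $\xi\in\cJ^j$. So $c_i$ changes by $\sigma_i(\xi)-\xi$, which does not affect $n_i$.

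Suppose that $w(i)=k$ and $w(i+1)=k+1$. Then $H_kH_w=H_wH_i$, so $y_kH_w$ is an admissible choice of $y_i$. It gives $c_i=w^{-1}(c_k)$, and hence $w(n_i)=n_k$. Since $s_i$ fixes $n_i$, there are well-defined elements $n_{\{a,b\}}\in N_j$ with
\[
n_{\{i,i+1\}}=n_i,\qquad w(n_{\{a,b\}})=n_{\{w(a),w(b)\}} .
\]

\emph{Step 3: the correction.} Put
\[
c(w)=\sum_{a<b,\ w(a)>w(b)}n_{\{a,b\}} .
\]
A pair is inverted by $ww'$ when exactly one of two things happens: it is inverted by $w'$, or its image under $w'$ is inverted by $w$. Since $2n_{\{a,b\}}=0$, it follows that $c$ is a $1$-cocycle.

By Lemma~\ref{lem:obs}, we may replace $\eta_w$ by $\eta_w-c(w)$. This replaces $c_i$ by $c_i-n_i$, which is antisymmetric and has no fixed basis tensor in its support. So it equals $\xi-\sigma_i(\xi)$ for some $\xi\in N_j$, and $y_i+v\xi$ is an exact eigenvector. The new lift is good.

For large $j$ we obtain $X_m$. The modules $X_{a+b}|_{\bF_{(a,b)}}$ and $X_a\boxtimes X_b$ are both good, so they are isomorphic by Lemma~\ref{lem:lift}. By \eqref{eq:coupon}, leading terms of coupons are symmetric. Conversely, a symmetric element of $N_l[\bx]$ defines a map $X_m\to Y_m/Y_m\cJ^{l+1}$, which lifts to a coupon by Lemma~\ref{lem:lift}. The same argument with $X_m$ in place of $Y_m$ gives the second equality.
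\end{proof}

\section{Bases and convolution algebras}\label{sec:basis}

In this section $\kk$ is algebraically closed and $F$ is again arbitrary.

\subsection{The basis theorem}
\begin{thm}\label{thm:basis}
Assume \textup{(N1)} and \textup{(N2)}. There is a system with $\kk[\bx]^{\fS_m}$-linear bijections
\[
(B^{\otimes m})^{\fS_m}\to C_m,\qquad P\mapsto\widetilde P .
\]
Extend them to $C_\nu$ by tensor products. Then the elements $\theta_{A,P}=\theta_A(\widetilde P)$ form a basis of $\bS_{n,d}$, where $A\in\Theta_{n,d}$ and $P$ runs over a basis of $(B^{\otimes d})^{\fS_{\nu(A)}}$. The $Z$-module $\bS_{n,d}$ is free of rank $(n^2\dim F)^d$.
\end{thm}
\begin{proof}
Recall that for a Young subgroup $G\subseteq\fS_m$, the ring $\kk[\bx]^G$ is free of rank $[\fS_m:G]$ over $\kk[\bx]^{\fS_m}$. Decomposing into orbits gives
\begin{equation}\label{eq:orbits}
\bigoplus_{A\in\Theta_{n,d}}(B^{\otimes d})^{\fS_{\nu(A)}}\cong(\Mat_n(B)^{\otimes d})^{\fS_d},
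\end{equation}
and shows that this $Z$-module is free of rank $(n^2\dim F)^d$. By Theorem~\ref{thm:schur}(a), it remains to prove the first assertion.

\emph{Non-simple blocks.} Take the system of Theorem~\ref{thm:deform}. The leading term map $C_m\cap\cJ^lB^{\otimes m}\to N_l[\bx]^{\fS_m}$ is a surjection onto a free $\kk[\bx]^{\fS_m}$-module. Choose a linear section for each $l$. Our basis of $F$ identifies $(B^{\otimes m})^{\fS_m}$ with $\bigoplus_lN_l[\bx]^{\fS_m}$. The sum of the sections is the required bijection, and $\widetilde P$ has the same leading term as $P$.

\emph{Simple blocks.} First let $F=\kk$. Any root $\gamma$ of \eqref{eq:quad} gives a local system. Multiplied by $u_i$, the equation in \eqref{eq:coupon} reads $\sigma(\mathsf P)_i(z-\sigma_i(z))=0$. Since $\mathsf P\ne0$ by (N1), we get $C_m=\kk[\bx]^{\fS_m}$.

Now let $F=\Mat_\ell(\kk)$ and $\beta=\beta^0\tau$. The elements $\tau_iH_i$ commute with $F^{\otimes m}$. They satisfy the relations of the PQWP $\bH^0_m$ over $\kk$ with parameters $(R,\beta^0)$. By the PBW theorem, $\bH_m\cong F^{\otimes m}\otimes\bH_m^0$.

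Let $U_m$ be the $\kk$-span of the $v_{\ui}$ in the tensor space $T^0_\ell$ of $\bH_m^0$; this is Jimbo's representation \cite{Ji}. Let $L$ be the simple $F$-module, and put $X_m=L^{\otimes m}\otimes U_m$. Since $\dim U_m=\ell^m$, this module is free of rank one over $F^{\otimes m}$. By \eqref{eq:KMS}, the $X_m$ form a system. Moreover $Y_m=L^{\otimes m}\otimes T_\ell^0$, so $C_m=\End_{\bH^0_m}(T^0_\ell)$. The case $F=\kk$, Theorem~\ref{thm:schur}(a) and \eqref{eq:orbits} identify this with $(B^{\otimes m})^{\fS_m}$.

\emph{Several blocks.} Let $F=F_1\times\dots\times F_r$, with systems $X^c$ as above. For $\kappa\in\Lambda_{r,m}$, view $X^\kappa=X^1_{\kappa_1}\boxtimes\dots\boxtimes X^r_{\kappa_r}$ as an $\bF_\kappa$-module through the projections $F\to F_c$. Put
\[
X_m=\bigoplus_\kappa X^\kappa\otimes_{\bF_\kappa}\bF_m=\bigoplus_\kappa\bigoplus_{y\in{}^\kappa\fS}X^\kappa H_y .
\]
As $F^{\otimes m}$-modules, the summands $X^\kappa H_y$ are the blocks $F_{c_1}\otimes\dots\otimes F_{c_m}$, each occurring once. So $X_m$ is free of rank one.

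In \eqref{eq:mackey} for $\mu=(a,b)$, the double cosets correspond to decompositions $\kappa=\kappa'+\kappa''$ with $|\kappa'|=a$. For these, $X^\kappa H_g\cong X^{\kappa'}\boxtimes X^{\kappa''}$. Hence the $X_m$ form a system.

A map $X^\kappa\to Y_m$ lands in the component of $Y_m$ for the block $\bigotimes_cF_c^{\otimes\kappa_c}$, which is $Y^1_{\kappa_1}\boxtimes\dots\boxtimes Y^r_{\kappa_r}$. Frobenius reciprocity gives $C_m\cong\bigoplus_\kappa\bigotimes_cC^c_{\kappa_c}$. The module $(B^{\otimes m})^{\fS_m}$ decomposes in the same way.
\end{proof}

\subsection{PQWP as convolutions}
Put $\cR=F^{\otimes d}\otimes\kk(x_1,\dots,x_d)$. The twisted convolution algebra of \cite[\S5.1]{LM} is the skew group algebra $\cR\rtimes\fS_d$, its element $\xi_{w,f}$ being $fw$.

\begin{prop}\label{prop:conv}
Assume \textup{(N1)}. There is an invertible central element $\zeta\in F^{\otimes2}\otimes\kk(x_1,x_2)$ such that $H_i\mapsto\beta_i/u_i+\zeta_is_i$ defines an isomorphism $\bH\otimes_Z\Frac Z\cong\cR\rtimes\fS_d$. In particular, $\bH$ embeds into $\cR\rtimes\fS_d$.
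\end{prop}
\begin{proof}
Put $\psi_i=H_i-\beta_i/u_i$ and $G=-Q/u^2$. By \eqref{eq:phi}, we have $\psi_if=\sigma_i(f)\psi_i$ for $f\in\cR$, and $\psi_i^2=G_i$. Products $\psi_w$ along chosen reduced words form an $\cR$-basis of the localization. The summand $\cR\psi_w$ consists exactly of the elements which twist rational functions by $w$. The two sides of a braid relation lie in the same summand and have the same leading coefficient, so they agree. Thus these relations present the localization.

For central $\zeta$, the elements $\zeta_is_i$ satisfy the braid relations. So it suffices to solve $\zeta\sigma(\zeta)=G$ with $\zeta$ central; it is then invertible by (N1).

On $F_c\otimes F_{c'}$ with $c\ne c'$, we have $G=R$. Take $\zeta=1$ for $c<c'$ and $\zeta=R$ for $c>c'$. On a simple block, take $\zeta=\mathsf P/u$, computed for the scalar parameters $(R,\beta^0)$.

On a non-simple block, $G$ is a nonzero scalar times $1+\epsilon$, with $\epsilon$ central, symmetric and nilpotent. The scalar is a square. The element $\zeta'=1+\epsilon x_1/u$ satisfies $\zeta'\sigma(\zeta')\equiv1+\epsilon$ modulo $\epsilon^2$. Divide $1+\epsilon$ by $\zeta'\sigma(\zeta')$ and repeat. The process terminates because $\epsilon$ is nilpotent.
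\end{proof}

Together with Lemma~\ref{lem:N2} and Theorems~\ref{thm:schur} and~\ref{thm:duality}, this proves the main results.

\section{Examples and applications}\label{sec:ex}

\subsection{The Lai--Minets conjecture}
Assume (C1) and (C3), and define $K_\lambda^\alpha$ by \eqref{eq:KLM} with the products in lexicographic order. Conjecture 6.12 of \cite{LM} asserts Schur duality on $\bigoplus_\lambda K_\lambda^\alpha\bH$ between $\bH$ and $\bigoplus_{\lambda,\mu}K^\alpha_\lambda\bH\cap\bH K^\alpha_\mu$. Since $\bH$ is one of the summands of the module, this is equivalent to the following statement:
\begin{equation}\label{eq:conj}
\text{every homomorphism }K^\alpha_\mu\bH\to\bH\text{ is left multiplication by an element of }\bH .
\end{equation}

\begin{thm}\label{thm:conj}
The conjecture holds if $\alpha$ is central or $F$ is self-injective. It fails in general, over every field and for every ordering of the products in \eqref{eq:KLM}.
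\end{thm}
\begin{proof}
For central $\alpha$, use Example~\ref{ex:local} and Theorem~\ref{thm:schur}(b). Suppose that $F$ is self-injective. Lemma~\ref{lem:frob} shows that $\bF_d$ is coinduced from an injective $F^{\otimes d}$-module, so it is self-injective. Hence every map $K^\alpha_\mu\bF_d\to\bF_d$ is a left multiplication. As $\bH$ is free on both sides over $\bF_d$, we obtain \eqref{eq:conj}.

For the counterexample, let $F$ have basis $1,a,b,ab,z$, where $a\cdot b$ is the only nonzero product of two basis elements other than $1$. Take
\[
d=3,\qquad\beta=0,\qquad R=1,\qquad\alpha=1+r,\qquad r=a\otimes b-b\otimes a .
\]
Since $\sigma(r)=-r$ and $r^2=0$, conditions (C1) and (C3) hold. The element $\gamma=\sigma(\alpha)=1-r$ violates \eqref{eq:YB}. Indeed, the difference of the two sides is $[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$ plus cubic terms, and the coefficient of $ab\otimes a\otimes b$ in it is $1$.

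Let $\cJ$ be the radical of $E=F^{\otimes3}$, and let a bar denote the image in $\bF_3/\cJ\bF_3=\kk\fS_3$. For any ordering of the products,
\[
K=K^\alpha_{(3)}=H_1H_2H_1+\alpha_{12}H_2H_1+\alpha_{23}H_1H_2+\text{shorter terms},\qquad\overline K=\sum_w w .
\]
Let $\mathfrak r$ be the right annihilator of $K$ in $\bF_3$. Its right annihilator in $\bH$ is then $\mathfrak r\bH$. The right ideal $\overline{\mathfrak r}$ lies in the augmentation ideal $\mathfrak m$ of $\kk\fS_3$.

Suppose that $\overline{\mathfrak r}=\mathfrak m$. Then $K\bF_3=KE$ by Nakayama's lemma, so $KH_i=K\eta_i$ for some $\eta_i\in E$. Comparing top coefficients gives $\eta_i=\gamma_i$. Since $KE$ is free of rank one, \eqref{eq:YB} would hold, a contradiction.

So $\overline{\mathfrak r}\subsetneq\mathfrak m$. As $\kk\fS_3$ is a Frobenius algebra, the left annihilator of $\overline{\mathfrak r}$ has dimension at least $2$. Choose $h\notin\kk\overline K$ in it, and put $y=z^{\otimes3}h$. Since $z^{\otimes3}\cJ=0$, we have $y\mathfrak r=0$. So $K\mapsto y$ defines a homomorphism $K\bH\to\bH$.

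Grade $\bH$ by the degree in the $x_i$ and by the number of factors $z$. Then $K$ has bidegree $(0,0)$. The component of $\bH K$ of bidegree $(0,3)$ is $z^{\otimes3}\kk\fS_3K=\kk z^{\otimes3}\overline K$, which does not contain $y$. Hence \eqref{eq:conj} fails.
\end{proof}

The main results still apply to this algebra, with the solution $\alpha=1$ of (C1). What fails is the use of formula \eqref{eq:KLM} for an arbitrary $\alpha$.

\subsection{Sharpness}\label{ssec:sharp}
\begin{expl}[The hypotheses]
Let $F=\kk[t]/(t^2)$ and $\beta=0$. Consider $R=t_1+t_2$ over any field, or $R=1+t_1t_2$ in characteristic $2$; in the second case (N1) holds. An $\bH_2$-module free of rank one over $B\otimes B$ would give $\gamma\in B\otimes B$ with $\gamma\sigma(\gamma)=R$. After setting $x_1=x_2=1$, write $\gamma=a+bt_1+ct_2+et_1t_2$. Then
\[
\gamma\sigma(\gamma)=a^2+a(b+c)(t_1+t_2)+(b^2+c^2+2ae)t_1t_2 ,
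\]
and this cannot equal $R$ in either case. So no action of $\bH_2$ on $V_n^{\otimes2}$ extends that of $B\otimes B$ and preserves the weight space $v_{(1,1)}B^{\otimes2}$. Thus neither (N1) nor (N2) can be dropped.
\end{expl}

\begin{expl}[The range of $n$]
Let $F=\kk$ and $B=\kk[x]$.

(a) Take $R=\gamma=1$, $\beta=0$ and $n=1$. Then $\bS_{1,d}=Z$, whose commutant on $\kk[\bx]$ is a matrix algebra of size $d!$ over $Z$. Since $\bH$ has a one-dimensional module, duality fails for $d\ge2$.

(b) Take $R=\beta=\gamma=0$ and $n<d$. By \eqref{eq:KMS}, the longest element $H_{w_\circ}$ kills every $v_{\ui}$. It therefore kills $T_n$, and duality fails.

(c) Take $R=\gamma=0$, $\beta=x_1x_2$, $d=3$ and $n=2$. This is the opposite nil-Hecke algebra of \cite{LM}, and it satisfies (C1)--(C3). Let $\Phi=\phi_1\phi_2\phi_1$. We have $H_1\phi_1=H_1x_1x_2$, and \eqref{eq:phi} gives, modulo $\bH x_2$,
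\begin{align*}
\Phi&\equiv H_1\phi_2\phi_1(x_3-x_2)\equiv H_1H_2\phi_1(x_3-x_1)(x_3-x_2)\\
&\equiv H_{w_\circ}(x_2-x_1)(x_3-x_1)(x_3-x_2).
\end{align*}
As in (b), $v_{\ui}H_{w_\circ}=0$. Hence $v_{\ui}b\Phi=v_{\ui}\Phi\,w_\circ(b)$ lies in $T_2x_2$ for all $b\in\kk[\bx]$. So $\Phi x_2^{-1}$ is a well-defined operator on $T_2$, and it commutes with $\bS_{2,3}$. It does not come from $\bH$, because the action is faithful and $\Phi\notin\bH x_2$. Thus $n\ge3$ is needed in Theorem~\ref{thm:duality}(b).
\end{expl}

\subsection{Affine Hecke algebras}
The affine Hecke algebra has $F=\kk$ and $R=q$, and the degenerate affine Hecke algebra has $F=\kk$ and $R=1$. Both have $\alpha=1$. Theorem~\ref{thm:duality}(c) gives Schur duality for all $n\ge2$ and all $d$, over any field and for any $q\in\kk^\times$. This includes the statement conjectured in \cite{DDF} and proved in \cite{FH}. The theorem also extends the duality for pro-$p$ Iwahori Hecke algebras in \cite[\S8.3]{LM} from $n\ge d$ to $n\ge2$.

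\subsection{Affine Frobenius Hecke algebras}
Let $F$ be a symmetric algebra over an algebraically closed field, with Frobenius element $\Delta=\sum_b b\otimes b^\vee$. Savage's algebra has $R=1$ and $\beta=\Delta$. Here $\alpha=1$ is central, so the main results hold in every characteristic, with $n\ge2$.

The Rosso--Savage algebra has $R=1$, $S=q\Delta$ and $\beta=-q\Delta x_2$. The main results hold whenever $\chr\kk\ne2$, again with $n\ge2$. On a non-simple block, the solution $\gamma=\gamma'+S/2$ of Lemma~\ref{lem:N2} corresponds to the series proposed in \cite[Example 5.1]{LM}. Using $S_{12}S_{13}=S_{23}S_{12}=S_{13}S_{23}$ and the flipped identities, one finds
\[
\gamma_{12}\gamma_{13}\gamma_{23}-\gamma_{23}\gamma_{13}\gamma_{12}=\tfrac{q^2}{4}\,\gamma'_{12}\sum_{b,c}[b,c]\otimes b^\vee\otimes c^\vee .
\]
For $q\ne0$, this is nonzero whenever the block is noncommutative. In that case $\gamma$ does not define a local system, and Theorem~\ref{thm:deform} supplies the required correction.

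\end{document}
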